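\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\om}{\omega}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\HC}{\mathrm{HC}}
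\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rS}{\mathrm{r}\Sigma}
\newcommand{\brS}{\mathbf{r}\boldsymbol{\Sigma}}
\newcommand{\LpG}{\mathrm{Lp}^{{}^{\mathrm{G}}\Omega}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\sats}{\vDash}
\newcommand{\conc}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}
\title{A direct construction of scales\\ in hybrid mice over $\RR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schlutzenberg and Trang on the existence of scales in
$\LpG(\RR,\Upsilon)$. One construction handles all cases: the scale consists of all
prewellorderings definable at the relevant level. No closed game representation, local $\HOD$
or suitable mouse is needed. At the end $\M$ of a weak gap the proof uses only $\M\sats\AD$,
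so the mouse capturing hypothesis can be dropped.
\end{abstract}

\section{Introduction}

The core model induction passes from one scaled pointclass to the next, so it depends on knowing
where new scales appear. Steel determined this for $L(\RR)$ in \cite{LR}, and for ordinary mice
over $\RR$ in \cite{KR} and \cite{weak}. Schlutzenberg and Trang \cite{ST} extended the analysis
to $\LpG(\RR,\Upsilon)$, the stack of $\Theta$-g-organized $\Omega$-mice over the reals. Their
main result is that new scales appear at the beginning of each $\Sigma_1$ gap and at the end of
each weak gap, given determinacy up to the level in question and suitable side conditions.

That result is assembled from five theorems. Two concern $\Sigma_1$ sets. The other three
concern the end $\M$ of a weak gap. They assume, respectively, that $\AD$ holds in $\J(\M)$,
that $\M$ is self-analysed or self-coded, and that a form of mouse capturing holds. We replace
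the five constructions with one, which needs none of these three assumptions.

Call $\M$ \textbf{closed} iff $\J(\M)$ has the same reals as $\M$ and satisfies $\DC_\RR$.
Under $\DC_\RR$, every segment of $\LpG(\RR,\Upsilon)$ is closed, since it contains all reals.

\begin{theorem}\label{main}
Let $\M$ be a closed $\Theta$-g-organized $\Omega$-premouse satisfying $\AD$, and assume
$\DC_{\RR^\M}$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $\M$ is passive and its proper segments are countably iterable. Then in $\M$,
$\rS_1(a_0)$ has the scale property.
\item Suppose that $l(\M)=\beta+1$ and the proper segments of $\M$ are countably iterable. If
$\beta>0$, suppose that some $\Sigma_1(\Ll^-)$ statement about a real holds in $\M$ and fails in
$\M|\beta$. Then in $\M$, $\rS_1(\RR)$ has the scale property.
\item Suppose that $\M$ ends a weak gap, and let $n$ be least with $\rho_{n+1}^\M=\om$. Suppose
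either that $\M$ is countably $(n,\om_1+1)$-iterable, or that $\M$ has no total extender and its
proper segments are countably iterable. Then in $\M$, $\brS_{n+1}$ has the scale property.
\end{enumerate}
\end{theorem}

Parts (1) and (2) correspond to \cite[5.1, 5.9]{ST}. Part (3) corresponds to
\cite[5.17, 5.22, 5.26]{ST} together; a self-analysed or self-coded premouse has no total
extender. We thereby obtain the scale existence theorem for $\LpG(\RR,\Upsilon)$ in full
(Corollary \ref{Lp}), as well as \cite[5.26]{ST}, which has closure among its hypotheses. The
other four local statements in \cite{ST} do not list closure. This matters only for models which
omit some reals, and \S\ref{omit} says exactly which of those we cover.

Here is the idea. Fix a level $\Q$, and say that a sequence of reals converges if it is
eventually constant in \emph{every} prewellordering definable over $\Q$. The periodicity
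arguments let us add further coordinates to a convergent sequence. This produces a limit model
with the same reals as $\Q$. The limit model embeds into the reduced power of $\Q$, with ordinals
going to constant sequences. That is enough to copy iteration trees, so the limit model is an
initial segment of $\Q$. When it is $\Q$ itself, passing to the limit induces an order-preserving
self-map of each prewellordering. Such a map cannot move a point down, and this is lower
semicontinuity.

The last step accounts for most of the saving. The constructions in \cite{KR} and \cite{ST} use
Moschovakis' closed game method \cite{coind}, which requires the winning positions of a game to
be identified and shown to lie in the model. One must therefore decide which finite maps on
ordinals extend to embeddings of the local $\HOD$. At the end of a weak gap this uses the Coding
Lemma beyond $\M$, and mouse capturing was brought in to avoid that use. We never have to make
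this computation.

Several ingredients are taken from earlier work. Lemma \ref{extend} is the argument of the
periodicity theorems \cite[6B, 6C]{DST}, and applying it infinitely often is the idea of
\cite{coind}. It is due to Steel \cite{LR,KR} that one should build a model whose ordinals embed
into those of $\M$, identify it by comparison, and pin it down with a non-reflecting type. The
use of a map on ordinals to certify the strategy predicate, and of solidity witnesses to keep the
model sound, comes from \cite{ST}. A limit model also appears in Schlutzenberg's construction of
scales from mice \cite{mousescales}, with quite different norms. What we add is the use of all
definable norms, the resulting proof of lower semicontinuity, and copying into reduced powers in
place of the local $\HOD$. The proof also applies to ordinary mice over $\RR$, and there it
removes the capturing hypothesis from the theorem of \cite{weak} for closed mice.

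In \S\ref{premice} we collect the background on strategy premice. In \S\ref{convergent} we study
convergent sequences and build limit models, and in \S\ref{condensation} we prove the
condensation theorem which identifies them. The scales are constructed in \S\ref{scales}.

\subsection{Conventions and Notation}

The background theory is $\ZF$, and definitions and notation follow \cite{ST}. Thus $l(\M)$ is
the length of $\M$, $\Ll^-$ is the language without the top predicates, and $\rho_{n+1}=\om$
means that the structure projects to its base. \textbf{Premouse} means $\Theta$-g-organized
$\Omega$-premouse, and iterability includes the requirement that iterates be premice in this
sense. \textbf{Cardinal} means $A$-cardinal, where $A$ is the base. A scale is given by its
sequence of prewellorderings, and the scale property in $\M$ refers to sequences in $\M$.
\textbf{Almost all} $m$ means all but finitely many $m<\om$.

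For a structure $B$, let $B^*$ be the set of $\om$-sequences from $B$ modulo eventual equality.
A formula \textbf{holds in $B^*$} iff it holds in $B$ at almost all coordinates. We identify
elements of $B$ with constant sequences.

\section{Strategy premice}\label{premice}

We recall the features of the hierarchy that we use; the definitions are in
\cite[\S\S2,3]{ST}.

A premouse $\M$ is a $\J$-structure whose base $A$ is built from $(\HC^\M,\Upsilon)$. In $\M$,
the set $\Upsilon^{\mathrm{cd}}$ of codes for members of $\Upsilon$ and its complement carry
scales which are analytical in $\Upsilon^{\mathrm{cd}}$. The language names a fixed countable
mouse $\MM$ over a wellordered base. A real coding $\MM$ is definable from $\MM$ and a fixed real
$a_0\in\M$. We write $\M|0$ for $(A,\in,\MM)$.

Proper segments of $\M$ are $\om$-sound and ${<}\om$-condensing. The measures of an extender on
the sequence are closed under $\RR^\M$-indexed intersections. Besides extenders, $\M$ records a
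strategy $\Lambda$ for $\MM$. A $P$-active level $\Ss$ records a tree $\Tt^\Ss$, defined without
parameters over a proper segment of $\Ss$. It also records the branch $b^\Ss$ which $\Lambda$
chooses through an initial segment of $\Tt^\Ss$.

The one property of $\Lambda$ we need is hull condensation \cite{hod}: a hull of a tree via
$\Lambda$ is via $\Lambda$. This holds for the usual reason, that $\Lambda$ is the unique strategy
for $\MM$. If a hull departed from $\Lambda$, copying its normal continuations through the hull
embedding would give a second strategy.

A \textbf{formal premouse} is a transitive structure meeting the definition of (squashed)
premouse, with two exceptions. The recorded branches need not be those chosen by $\Lambda$, and
in type 3 the ultrapower used for unsquashing need not be wellfounded. As in
\cite[\S\S2,3]{FSIT}, this is expressed by a Q-formula, or in type 3 a P-formula. The branch
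predicate adds only that $b^\Ss$ is a branch, which is $\Pi_1$, and that it is cofinal, which is a
Q-formula. So the notion passes to wellfounded fine ultrapowers and direct limits.

Apart from standard fine structure, we use the next three facts.

\begin{fact}[Jensen; see \cite{jensen}, \cite{LR}]\label{jensen}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\Sigma_1(\Ll^-)$ formula $\Phi$ there is a recursive sequence of formulas $\Phi_k$
such that, for reals $\vec x$, $\M|(\gamma+1)\sats\Phi(\vec x)$ iff $\M|\gamma\sats\Phi_k(\vec x)$
for some $k$.
\item Let $\Q=\M|\gamma$ and let $a$ be a real. A relation on reals is $\Sigma_1$-definable as an
element of $\J(\Q)$ from $\Q$ and $a$ iff it is definable over $\Q$ from $a$.
\item Let $B$ be a $\J$-structure over $A$. Each level of its $S$-hierarchy is included in the
range of a function $g\in B$ which is $\Sigma_1$-definable from that level. The domain of $g$ is
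$W\times\RR^\M$, for a set $W$ of finite sequences of ordinals.
\end{enumerate}
\end{fact}

\begin{fact}[Comparison; see {\cite[\S3]{outline}}]\label{compare}
Let $\N,\Q$ be countable $(n,\om_1+1)$-iterable premice over the same base, both $(n+1)$-sound
with $\rho_{n+1}=\om<\rho_n$. Then $\N\ins\Q$ or $\Q\ins\N$.
\end{fact}

The usual proof applies because both sides record $\Lambda$, so a least disagreement is always
about an extender.

\begin{fact}[Copying; see {\cite[\S4]{outline}, \cite[\S2]{inherit}, \cite[\S2]{stacks}}]
\label{copy}
Let $\pi:\core_0(\N)\to\core_0(\Q)$ preserve cardinals, and preserve $\rS_{k+1}$ formulas upward,
where $\N,\Q$ are $k$-sound. Then $k$-maximal trees on $\N$ can be copied to $k$-maximal trees on
$\Q$, as long as the copied models are wellfounded. The copy maps have the same properties at
the appropriate degrees, and are obtained by restriction, the Shift Lemma and direct limits.
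\end{fact}

\begin{lemma}\label{project}
Let $\Q\pins\M$ be the least level satisfying some first-order statement about a real. Then
$\rho_\om^\Q=\om$.
\end{lemma}
\begin{proof}
Suppose not. For large $k$, the collapse $\N$ of the $\rS_{k+1}$ hull of
$A\cup\{\vec p_k^{\,\Q}\}$ in $\Q$ satisfies the statement. It is $(k+1)$-sound, with
$\rho_{k+1}^\N=\om<\rho_{k+1}^\Q$. Since $\Q$ is ${<}\om$-condensing, $\N\pins\Q$. This
contradicts minimality.
\end{proof}

\begin{lemma}\label{nototal}
Suppose that $\M$ has no total extender. Then each nontrivial $n$-maximal tree on $\M$ is
equivalent to a tree on a proper segment, which is determined by the first extender $E$ used.
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest cardinal of $\M$ below $\lh(E)$, or $\om$ if there is none. Let
$\Q\pins\M$ be least with $\M|\lh(E)\ins\Q$ and $\rho_\om^\Q\leq\lambda$. An extender applied to
$\M$ with critical point $\geq\lambda$ causes a drop to a segment of $\Q$. An extender with
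critical point $<\lambda$ would be total over $\M$. By the initial segment condition, its normal
measure would then be on the sequence of $\M$, contrary to hypothesis.
\end{proof}

\begin{remark}\label{countable}
In proving Theorem \ref{main} we may assume that $\M$ is countable. Indeed, $\DC_{\RR^\M}$ gives a
countable elementary substructure of $\J(\M)$, and the hypotheses and conclusions transfer. The
countable iterability hypotheses then give actual iterability. By Lemma \ref{nototal}, in part
(3) we may treat $\M$ as $(n,\om_1+1)$-iterable in both cases. (This needs no choice of
strategies for all segments, since a comparison below builds only two trees on $\M$.)
\end{remark}

\section{Convergent sequences}\label{convergent}

Fix a countable closed premouse $\M\sats\AD$, and write $\RR=\RR^\M$ and $\HC=\HC^\M$.

\begin{definition}
A \textbf{frame} is a pair $(B,H)$ such that:
\begin{enumerate}[label=--]
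\item $B\subseteq\M$ is an amenable $\J$-structure over $A$, definable over $\M$, whose language
names $A$ and $\MM$;
\item $H\subseteq B$ contains $a_0$ and every element which is $\Sigma_1^B$-definable from members
of $H$;
\item $H$ has an enumeration of length $\om$ which is definable from parameters over $\M$.
\end{enumerate}
\end{definition}

Fix a frame. Then $H$ contains $\RR$, $\HC$, $\Upsilon$ and a code for $\MM$. It is closed under
rudimentary functions and $\Sigma_0$ separation, so the relations on reals in $H$ are closed under
real quantification. Since $\M$ is closed, $\DC_\RR$ applies in $\M$ to relations defined from
the enumeration of $H$.

\begin{definition}
A \textbf{norm} is a member of $H$ which, in $\M$, is a prewellordering of some $\RR^k$. A sequence
$\seq{y_m}\in\M$ of $k$-tuples of reals \textbf{converges} iff for each norm on $\RR^k$, almost
all $y_m$ lie in a single equivalence class.
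\end{definition}

A relation $D\in H$ gives a norm with at most two classes. So along a convergent sequence,
$D(y_m)$ has an eventual truth value. In particular each digit is eventually constant, and the
sequence has a topological limit in $\M$. Deleting, permuting or repeating coordinates preserves
convergence.

\begin{lemma}\label{extend}
Let $\seq{y_m}$ be a convergent sequence of $k$-tuples.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $z\in\RR$ there is $\seq{z_m}$ with limit $z$ such that $\seq{(y_m,z_m)}$ converges.
\item Let $D\in H$, and suppose $\exists z\,D(y_m,z)$ for almost all $m$. Then there is $\seq{z_m}$
such that $\seq{(y_m,z_m)}$ converges and $D(y_m,z_m)$ for almost all $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the norms on $\RR^{k+1}$, and let $\leq_i$ be the lexicographic product of the first $i+1$.

(a) For $s\in\om^i$ and $y,y'\in\RR^k$, consider the game in which I plays $u\in\RR$ and II plays
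$u'\in\RR$, alternating digits, and II wins iff
\[ (y,s\conc u)\leq_i(y',s\conc u'). \]
Put $y\leq_s y'$ iff II has a winning strategy. These games are in $\M$, hence determined. By the
proof of the First Periodicity Theorem \cite[6B.1]{DST}, $\leq_s$ is a prewellordering. It is
projective in $\leq_i$, so it is a norm.

By convergence, after discarding finitely many terms, there is a nondecreasing unbounded function
$i(m)$ such that $y_{m+1}\leq_{s_m}y_m$, where $s_m=z\rest i(m)$. Choose witnessing strategies
$\tau_m$, with the sequence in $\M$. There are unique reals $z_m\supseteq s_m$ such that, with
$s_m$ removed from both, $z_m$ is the reply of $\tau_m$ to $z_{m+1}$. For the first $j$ digits of
$z_m$ are those of $z$ once $i(m)\geq j$, and for smaller $m$ they are determined by the first $j$
digits of $z_{m+1}$. So $z_m\to z$ and
\[ (y_{m+1},z_{m+1})\leq_{i(m)}(y_m,z_m). \]
Thus $\seq{(y_m,z_m)}$ is eventually nonincreasing in each $\leq_i$, and so it converges.

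(b) Begin the list with the norm which puts $D$ below its complement. Choose $z_m$ so that
$(y_m,z_m)$ is $\leq_m$-minimal among the pairs $(y_m,z)$. It is then $\leq_i$-minimal for all
$i\leq m$. Comparing tuples $y$ by the $\leq_i$-minima of their sections is a norm on $\RR^k$. So
almost all $(y_m,z_m)$ are $\leq_i$-equivalent. The first norm ensures that $D(y_m,z_m)$ holds
whenever possible.
\end{proof}

\begin{definition}
A convergent sequence $\seq{x_m}$ with limit $x$ is \textbf{correct} iff whenever
$\seq{(x_m,y_m)}$ converges with limit $(x,y)$, where $y$ is a tuple, and $D\in H$, we have
\[ D(x,y)\iff D(x_m,y_m)\text{ for almost all }m. \]
\end{definition}

\begin{lemma}[Lower semicontinuity]\label{lsc}
Let $\seq{x_m}$ be a correct sequence of reals with limit $x$, and let $\leq$ be a norm on $\RR$.
Then $x\leq x_m$ for almost all $m$.
\end{lemma}
\begin{proof}
Call $u$ \emph{bad} iff it is the limit of some $\seq{u_m}$ such that $\seq{(x_m,u_m)}$ converges
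and $u_m<u$ for almost all $m$. It suffices to see that $x$ is not bad.

Suppose $u$ is bad, as witnessed by $\seq{u_m}$. Let $v$ belong to the eventual class of the $u_m$,
so $v<u$. By \ref{extend}(a) there are $v_m\to v$ such that $\seq{(x_m,u_m,v_m)}$ converges. By
correctness, $v_m<u_m$ for almost all $m$. Hence $v_m<v$ for almost all $m$, and $v$ is bad. So
the set of bad reals has no minimal element. As it belongs to $\J(\M)$, it is empty.
\end{proof}

\begin{lemma}[Limit models]\label{limit}
Let $\seq{y_m}$ converge, with limit $y$. There are a transitive structure $\bar B$, a
$\Sigma_0$-elementary map $\sigma:\bar B\to B^*$, and a map $c\mapsto\bar c$ from $H$ to $\bar B$
with $\sigma(\bar c)=c$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\sigma$ sends ordinals to constants.
\item The reals of $\bar B$ are those of $\M$. The image under $\sigma$ of a tuple of reals is a
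convergent sequence with that tuple as limit, and $\sigma(y)=\seq{y_m}$.
\item $\bar c=c$ if $c$ is a real in $H$, a member of $\MM$, or one of $\MM,A$.
\item Every element of $\bar B$ is $\bar\tau(\vec x)$, for some function $\tau\in H$ and reals
$\vec x$. In particular, $c\mapsto\bar c$ is $\in$-cofinal.
\item For $\Sigma_1$ formulas $\varphi$ and $c\in H$, $B\sats\varphi(c)$ iff
$\bar B\sats\varphi(\bar c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $V$, where $\M$ is countable. Starting from $\seq{y_m}$, add one coordinate at a time using
Lemma \ref{extend}. With bookkeeping we get a set $U$ of sequences of reals, containing the
coordinates of $\seq{y_m}$, such that:
\begin{enumerate}[label=(\roman*)]
\item every finite tuple from $U$ converges;
\item every real of $\M$ is the limit of a member of $U$;
\item if $D\in H$, $\vec u\in U$ and $\exists z\,D(\vec u,z)$ holds in $B^*$, then $D(\vec u,v)$
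holds in $B^*$ for some $v\in U$.
\end{enumerate}
Let $Y\subseteq B^*$ consist of the elements $\tau(\vec u)$, computed coordinatewise, where
$\vec u\in U^k$ and $\tau\in H$ is a function on $\RR^k$.

We check by induction that a $\Sigma_0$ formula holds in $Y$ iff it holds in $B^*$. A $\Sigma_0$
statement about $\tau_0(\vec u),\ldots,\tau_j(\vec u)$ is a statement about $\vec u$ given by a
relation in $H$. So it has an eventual truth value, which handles the connectives. Suppose that
$B^*$ satisfies $\exists v\in\tau_0(\vec u)\,\varphi$. By \ref{jensen}(c) there is $g\in H$, with
domain $W\times\RR$, whose range includes every value of $\tau_0$ as a subset. Let
$D(\vec x,z)$ say that $g(s,z)$ is a witness at $\vec x$ for some $s\in W$. Let $\tau(\vec x,z)$ be
$g(s,z)$ for the least such $s$, or $\emptyset$ if there is none. Then $D,\tau\in H$, and (iii)
gives a witness in $Y$.

An ordinal-valued function in $H$ induces a norm. So by (i), every ordinal of $Y$ is a constant.
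Each element of $Y$ has its rank in $Y$, so $Y$ is wellfounded. Let $\bar B$ be its transitive
collapse, $\sigma$ the uncollapse, and $\bar c=\sigma^{-1}(c)$. We have (1).

By (iii), applied to graphs of functions, every real of $Y$ is in $U$. A member of $U$ collapses
to its limit. With (ii) this gives (2), and (4) follows.

Reals in $H$ are fixed. Hence so are $\MM$ and its members, since $H$ contains a code for $\MM$.
Also $\overline{\HC}=\HC$, as both consist of the sets coded by reals. The prewellorderings of the
scales on $\Upsilon^{\mathrm{cd}}$ and its complement extend to norms. So both of these sets are
closed under limits of convergent sequences, and $\bar\Upsilon=\Upsilon$. This gives (3).

For (5), suppose $B\sats\varphi(c)$. The first $S$-level containing a witness is in $H$, so
$\bar B\sats\varphi(\bar c)$. The converse holds because $\sigma$ preserves $\Sigma_1$ formulas
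upward.
\end{proof}

We call $\bar B$ a \textbf{limit model} of $\seq{y_m}$. By (2), for relations $D\in H$ we have
\begin{equation}\label{star}
\bar D(y)\iff D(y_m)\text{ for almost all }m.
\end{equation}
So correctness can be proved by showing that $\bar D=D$ in the relevant limit models.

\section{Condensation for limit models}\label{condensation}

\begin{definition}
Let $\N,\Q$ be $k$-sound formal premice. A \textbf{stable $k$-embedding} from $\N$ to $\Q$ is a map
$\sigma:\core_0(\N)\to\core_0(\Q)^*$ which preserves $\rS_{k+1}$ formulas upward, sends ordinals to
constants and cardinals to cardinals, and fixes $\MM$ pointwise.
\end{definition}

Such a map need not send reals to constants, so it is not an embedding into $\Q$. We show that it
is still good enough for copying.

\begin{theorem}\label{cond}
Let $\Q$ be a countable $(n,\om_1+1)$-iterable premouse, and $\N$ a countable formal premouse over
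the same base. Suppose that both are $(n+1)$-sound with $\rho_{n+1}=\om<\rho_n$, and that there is
a stable $n$-embedding from $\N$ to $\Q$. Then $\N\ins\Q$.
\end{theorem}
\begin{proof}
Two claims supply what must be added to the copying construction.

\begin{claim}\label{branches}
Let $\sigma$ be a stable embedding from a formal premouse $\bar\Pp$ to a premouse $\Pp$. Then the
branches recorded in $\core_0(\bar\Pp)$ are those chosen by $\Lambda$.
\end{claim}
\begin{proof}
Let $\bar\Ss$ be a $P$-active level and $\Ss$ the corresponding level of $\Pp$. The tree
$\bar\Tt=\Tt^{\bar\Ss}$ is definable from an ordinal, so $\sigma(\bar\Tt)$ is the constant
$\Tt=\Tt^\Ss$. Each element of a model of $\bar\Tt$ is definable over that model from ordinals and
members of $\MM$, so it too goes to a constant. Hence $\sigma$ restricts to an ordinary hull
embedding of $\bar\Tt$ into $\Tt$, which maps $b^{\bar\Ss}$ into $b^\Ss$.

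Let $\gamma=\sup b^{\bar\Ss}$ and $\gamma'=\sup\sigma[\gamma]$. Then
$(\bar\Tt\rest\gamma)\conc b^{\bar\Ss}$ is a hull of $(\Tt\rest\gamma')\conc(b^\Ss\cap\gamma')$.
The latter is via $\Lambda$, so hull condensation applies.
\end{proof}

Now consider the situation of the Shift Lemma. We have a stable $k$-embedding $\sigma$ from
$\bar\Pp$ to $\Pp$, and a stable $0$-embedding $\psi$ between structures with active extenders
$\bar F$ and $F$. The critical point $\kappa$ of $\bar F$ is below $\rho_k^{\bar\Pp}$. The two
domains have the same subsets of $\kappa\times\RR$, and the maps agree on these. The extender $F$
applies to $\Pp$ with some degree $k'\geq k$.

Let $f$ be a function used in $\Ult_k(\bar\Pp,\bar F)$. Applying $\sigma$ to $f$, or to the
parameter defining it, gives a sequence $\seq{f_m}$. Put
\[ \sigma'\big([a,f]_{\bar F}\big)=\big\langle[\psi(a),f_m]_F\big\rangle_{m<\om}. \]
Here $\psi(a)$ is a constant, since $a$ is a finite set of ordinals.

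\begin{claim}\label{shift}
$\sigma'$ is a stable $k$-embedding from $\Ult_k(\bar\Pp,\bar F)$ to $\Ult_{k'}(\Pp,F)$.
\end{claim}
\begin{proof}
Each instance of well-definedness, elementarity, commutativity or agreement involves finitely many
elements. So the usual calculation proves it at almost all coordinates. The new point is that
ordinals go to constants.

Let $f$ be ordinal-valued. Every element of $\bar\Pp$ is $\Sigma_1$-definable from ordinals and a
real. So $f(u)=g(u,x)$ for a real $x$ and a partial ordinal-valued function $g$ which is
$\rS_k$-definable from ordinals. (If $k=0$, then $g$ is an element of $\bar\Pp$ which is
$\Sigma_1$-definable from ordinals.) Therefore $f_m(u)=g'(u,x_m)$, where $\seq{x_m}=\sigma(x)$ and
$g'$ does not depend on $m$. Define
\[ e_u=\{(y,y')\in\RR^2: g(u,y)\text{ and }g(u,y')\text{ are defined and equal}\}, \]
and define $e'_u$ likewise from $g'$. Since $\kappa<\rho_k^{\bar\Pp}$, the function $u\mapsto e_u$
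is in $\bar\Pp$, and $\sigma$ sends it to $u\mapsto e'_u$.

The measure $\bar F_a$ is closed under $\RR$-indexed intersections, so $e_u$ is constant on some
$Z\in\bar F_a$. Fix $u_0\in Z$. At almost every coordinate, $\sigma(Z)$ is a set in $F_{\psi(a)}$ on
which $e'_u=e'_{\sigma(u_0)}$. Now $f(u_0)$ is an ordinal of $\bar\Pp$, so $g'(\sigma(u_0),x_m)$ is
eventually constant. Thus for all large $m,m'$ we have $(x_m,x_{m'})\in e'_{\sigma(u_0)}$, and hence
$f_m=f_{m'}$ on a set in $F_{\psi(a)}$.
\end{proof}

If $\N$ is of type 3, apply Claim \ref{shift} to the active extenders of $\N$ and $\Q$. This shows
that the ultrapower which unsquashes $\N$ is wellfounded, and embeds it stably into an iterate of
$\Q$. So in every case, Claim \ref{branches} shows that $\N$ is a premouse.

We now run the construction of Fact \ref{copy} on a tree $\Tt$ on $\N$, with stable embeddings as
copy maps. The next extender on the $\Q$ side, its tree predecessor, and the segment and degree at
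which it is applied are all determined by images of ordinals. So they do not depend on the
coordinate $m$, and we get a single tree $\Uu$ on $\Q$.

Successor steps are given by Claim \ref{shift}. The usual adjustments for type 3 consist of further
ultrapowers by active extenders, so the same claim covers them. At a limit we let the strategy for
$\Q$ choose the branch, and define the map on the direct limit coordinatewise. It is stable because
each ordinal of the direct limit comes from an earlier model.

The ordinals of each model of $\Tt$ thus embed into those of a model of $\Uu$, so the models of
$\Tt$ are wellfounded. By Claim \ref{branches}, those at countable stages are premice. Hence $\N$ is
$(n,\om_1+1)$-iterable.

By Fact \ref{compare}, it remains to rule out $\Q\pins\N$. In that case $\Q\in\core_0(\N)$, because
$\Q$ projects to $\om$. But the ordinals of $\core_0(\N)$ embed into those of $\core_0(\Q)$, a
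contradiction.
\end{proof}

\section{Scales}\label{scales}

By Remark \ref{countable}, we may take $\M$ countable in \S\S\ref{sigma1},\ref{weakgap}.

\subsection{Scales on $\Sigma_1^\M$ sets}\label{sigma1}

\begin{theorem}\label{thmsigma1}
Let $\M\sats\AD$ be countable and closed, with $(\om,\om_1+1)$-iterable proper segments. Let
$a\in\RR^\M$ compute $a_0$. Then in $\M$, $\Sigma_1(\Ll^-,\{a\})$ has the scale property.
\end{theorem}
\begin{proof}
Let $X=\{x:\M\sats\Phi(x,a)\}$, and let $\Phi_k$ be as in \ref{jensen}(a). Then $x\in X$ iff
$\M|\gamma\sats\Phi_k(x,a)$ for some $\gamma<l(\M)$ and $k<\om$. For $x\in X$, let
$(\gamma(x),k(x))$ be the lexicographically least such pair.

Let $\leq_j^\gamma$ be the relation defined over $\M|\gamma$ from $a$ by the $j$th formula, if this
is a prewellordering of $\RR$. Otherwise let it be the trivial prewellordering. The $j$th
prewellordering of our scale compares $x,x'\in X$ first by their pairs $(\gamma,k)$, and then, if
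these agree, by $\leq_j^\gamma$.

The associated relation $x\leq_j^*x'$ holds iff there is $(\gamma,k)$ such that:
\begin{enumerate}[label=--]
\item $\M|\gamma\sats\Phi_k(x,a)$, and no smaller pair works for $x$ or for $x'$;
\item if $\M|\gamma\sats\Phi_k(x',a)$, then $x\leq_j^\gamma x'$.
\end{enumerate}
These conditions are first-order over $\M|\gamma$, by a formula recursive in $(j,k)$. So $\leq_j^*$
is $\Sigma_1(\Ll^-,\{a\})$, uniformly in $j$. The same holds for $<_j^*$.

Now let $\seq{x_m}\in\M$ be a sequence from $X$ with limit $x$, eventually constant in each of these
prewellorderings. Let $(\gamma,k)$ be the eventual pair, and $\Q=\M|\gamma$. Let $B$ be
$\M|(\gamma+1)$ without its top predicates. Let $H$ consist of the elements which are
$\Sigma_1^B$-definable from $\Q$ and $a$. Then $(B,H)$ is a frame, and by \ref{jensen}(b),
$\seq{x_m}$ converges.

Take any convergent $\seq{(x_m,y_m)}$ and a limit model for it, and let $\N=\bar\Q$. The map $\sigma$
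is fully elementary from $\N$ to $\Q^*$. If $\gamma=0$ then $\N=\Q$, by \ref{limit}(3). If
$\gamma>0$ then $\Q$ projects to $\om$, by Lemma \ref{project}. By elementarity, $\N$ is then a sound
formal premouse which projects to $\om$ at the same degree as $\Q$. So $\N\ins\Q$, by Theorem
\ref{cond}.

By elementarity again, $\N$ satisfies $\Phi_k(x,a)$ and sees that no smaller pair works for $x$.
Therefore $x\in X$, $k(x)=k$ and $\N=\M|\gamma(x)$.

If $\gamma(x)<\gamma$, lower semicontinuity is immediate. Suppose that $\gamma(x)=\gamma$. Then
$\N=\Q$, whichever $\seq{y_m}$ we took. Each relation $D\in H$ is defined over $\Q$ from $a$, and
$\bar D$ has the same definition over $\N$, so $\bar D=D$. By (\ref{star}), $\seq{x_m}$ is correct.
Lemma \ref{lsc} now gives $x\leq_j^\gamma x_m$ for almost all $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1),(2)]
For passive $\M$, $\rS_1$ is just $\Sigma_1(\Ll^-)$. This gives (1), and also (2) when $\beta=0$.

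Let $\beta>0$ and $\Q=\M|\beta$. By the hypothesis and \ref{jensen}(a), $\Q$ is the least level
satisfying some first-order statement about a real $z$. So $\Q$ is $\Sigma_1(\Ll^-)$-definable from
$z$. By Lemma \ref{project}, each element of $\Q$ is definable over $\Q$ from a real.

Let $X$ be $\rS_1^\M(\RR)$. Let $X_i$ be the set of members of $X$ which have a witness in the $i$th
$S$-level above $\Q$. By amenability $X_i\in\M$, so $X_i$ is definable over $\Q$ from a real. Since
$\M$ is closed, a single real $a\in\M$ codes $a_0$, $z$ and definitions of all the $X_i$. Then
$X=\bigcup_iX_i$ is $\Sigma_1(\Ll^-,\{a\})$, and Theorem \ref{thmsigma1} applies.
\end{proof}

\subsection{Scales at the end of a weak gap}\label{weakgap}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $C=\core_0(\M)$ and $p=p_{n+1}^\M$. Since $\M$ ends a weak gap, it is sound, and there is
$b\in C$ whose $\rS_{n+1}$ type is realized over no proper segment of $\M$. (The type includes the
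negations of $\rS_{n+1}$ formulas.) Let $X\subseteq\RR$ be $\brS_{n+1}^\M$.

Let $B$ be the $n$th reduct of $\M$. So $B=C$ if $n=0$. If $n>0$, then $B$ is $\M||\rho_n^\M$ with
a predicate for the $\rS_n$ theory of its elements and $\vec p_n^{\,\M}$. In that case let $h_n$ be
the canonical $\rS_n(\vec p_n^{\,\M})$ partial map from $B$ onto $C$. As usual, $\rS_{n+1}$
statements over $C$ translate uniformly to $\Sigma_1$ statements over $B$, and conversely.

By soundness there is an $\rS_{n+1}(\vec p_{n+1}^{\,\M})$ partial map $h$ from $\RR$ onto $C$. Using
$\DC_\RR$ in $\J(\M)$, choose $\seq{w_i}\in\M$ such that $K=\{h(w_i):i<\om\}$ is
$\Sigma_\ell$-elementary in $C$, for a fixed large $\ell$. Arrange that $K$ contains $a_0$, $b$ and
the parameter defining $X$. Let $H=K\cap B$. Then $(B,H)$ is a frame.

Take any convergent sequence, and a limit model $\bar B$ for it with map $\sigma$.

\begin{claim}\label{decode}
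$\bar B$ is the $n$th reduct of an $n$-sound formal premouse $\N$, and $\sigma$ extends to a stable
$n$-embedding from $\N$ to $\M$.
\end{claim}
\begin{proof}
Suppose $n=0$. The Q- or P-formula expressing that $C$ is a formal premouse holds in $H$, by
elementarity. It passes to $\bar B$, because $c\mapsto\bar c$ is cofinal and $\Sigma_1$-elementary.
In types 1 and 2 we also need this map to be cofinal at $\mu^+$, where $\mu$ is the critical point
of the active extender. That follows from \ref{limit}(4), since the range of a function in $B$ with
domain $\RR^k$ meets $\mu^+$ in a bounded set.

It remains to see that cardinals are preserved. For each ordinal $\xi\in B$, some $S$-level of $B$
witnesses that every non-cardinal $\leq\xi$ is a non-cardinal. Indeed, take the level of a cardinal
above $\xi$, or, if there is none, a sufficiently high level collapsing $\xi$. For $\xi\in H$ there
is such a level in $H$. So the $\Sigma_0$-elementarity of $\sigma$ suffices.

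Now suppose $n>0$. We follow the proof of the downward extension of embeddings lemma. Let
$Y\subseteq C^*$ consist of those elements $h_n(\sigma(c))$, for $c\in\bar B$, which are defined. An
$\rS_n$ statement about members of $Y$ is an atomic statement about $B$. So it has an eventual truth
value, recorded in the predicate of $\bar B$. If it is existential and true, it has a witness given
by a Skolem term in its parameters and one real. The quantifier over that real is bounded in $B$, so
the real can be found in $\bar B$. Hence $Y$ is $\rS_n$-elementary in $C^*$.

For $\tau\in H$, comparing the ordinal values of $h_n\circ\tau$ gives a norm, since the comparison is
read off the predicate of $B$. So by \ref{limit}(2),(4), the ordinals of $Y$ are constants. Therefore
$Y$ collapses to a formal premouse $\N$, and the uncollapse extends $\sigma$.

The structure $\N$ is $\rS_n$-generated by $\bar B$ and the preimage of $\vec p_n^{\,\M}$, and
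$\bar B$ is amenable. Also $Y$ includes $K$, so it contains the solidity witnesses for
$\vec p_n^{\,\M}$. As usual, it follows that $\N$ is $n$-sound with reduct $\bar B$. By translation to
the reducts, the uncollapse preserves $\rS_{n+1}$ formulas upward. It preserves cardinals because it
is $\Sigma_1$-elementary.
\end{proof}

\begin{claim}\label{rigid}
$\N=\M$, and $\bar c=c$ for all $c\in H$.
\end{claim}
\begin{proof}
Each $c\in H$ is $\Sigma_1^B$-definable from $p$ and a real in $H$. By \ref{limit}(3),(5), $\bar c$ has
the same definition over $\bar B$, from $\bar p$ and the same real. So by \ref{limit}(4), $\bar B$ is
the $\Sigma_1$ hull of $\RR\cup\{\bar p\}$, and $\rho_{n+1}^\N=\om$.

The solidity witnesses for $p$ are in $K$. Being a generalized solidity witness is
$\mathrm{r}\Pi_{n+1}$, and the existence of such witnesses implies solidity \cite[\S1.12]{zeman}. So
by \ref{limit}(5), $\bar p$ is solid for $\N$. Therefore $\N$ is $(n+1)$-sound and $\bar p=p_{n+1}^\N$.

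By Theorem \ref{cond}, $\N\ins\M$. By \ref{limit}(5), $\N$ realizes the $\rS_{n+1}$ type of $b$, so
$\N=\M$. Hence $\bar B=B$ and $\bar p=p$. Now $c$ and $\bar c$ have the same definition over the same
structure.
\end{proof}

By Claim \ref{rigid} and (\ref{star}), every convergent sequence is correct. Applying the claim to a
constant sequence, and using \ref{limit}(4), we also see that $H$ is $\in$-cofinal in $B$.

Let $\seq{c_i}$ enumerate $H$, and let $\seq{\leq_j}$ enumerate the norms on $\RR$. We may take both
enumerations to be boldface $\Sigma_1^B$. For they are given by $h$ and subsequences of $\seq{w_i}$,
and these subsequences are in $\M$ by closure. Fix a $\Sigma_1^B$ definition of $X$ from a member of
$H$, and let $X_i$ be the set of reals having a witness in $c_i$. Then $X_i\in H$ and
$X=\bigcup_iX_i$. For $x\in X$, let $i(x)$ be least with $x\in X_{i(x)}$.

The $j$th prewellordering of the scale compares reals first by $i(x)$ and then by $\leq_j$. The
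associated relation $x\leq_j^*x'$ is
\[ \exists i\,\big[x\in X_i\ \wedge\ \forall i'<i\,(x,x'\notin X_{i'})\ \wedge\
(x'\in X_i\to x\leq_jx')\big]. \]
This is boldface $\Sigma_1^B$, hence $\brS_{n+1}^\M$, uniformly in $j$. The same holds for $<_j^*$.

Let $\seq{x_m}\in\M$ be a sequence from $X$ with limit $x$, eventually constant in each of these
prewellorderings. Then it converges, so it is correct. Hence $x\in X$, and $i(x)$ is the eventual value
of $i(x_m)$. By Lemma \ref{lsc}, $x\leq_jx_m$ for almost all $m$. So we have a scale.
\end{proof}

\subsection{Scales analysis in $\LpG(\RR,\Upsilon)$}

\begin{corollary}\label{Lp}
Assume $\DC_\RR$. Let $\Upsilon$ be self-scaled, and let $[\alpha,\beta]$ be a $\Sigma_1$ gap of
$\R=\LpG(\RR,\Upsilon)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\R|\alpha\sats\AD$, then $\brS_1^{\R|\alpha}$ has the scale property.
\item If the gap is weak and $\R|\beta\sats\AD$, then $\brS_{n+1}^{\R|\beta}$ has the scale property,
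where $n$ is least with $\rho_{n+1}^{\R|\beta}=\om$.
\end{enumerate}
\end{corollary}
\begin{proof}
Segments of $\R$ are closed and countably iterable, so (b) is Theorem \ref{main}(3).

Consider (a). Since $\alpha$ begins a gap, there are cofinally many $\gamma<\alpha$ such that
$\R|\gamma$ is the least level satisfying a first-order statement about a real. By Lemma
\ref{project}, every element of $\R|\alpha$ is then $\Sigma_1$-definable from a real. So it suffices to
consider $\rS_1(\RR)$. If $\alpha$ is a successor, use Theorem \ref{main}(2).

Suppose $\alpha$ is a limit. Then $\Theta$ fails to exist in $\R|\alpha$, and in cofinally many of its
proper segments. The first fact shows that $\R|\alpha$ is not $E$-active. The second shows that it is
not $P$-active, since in a $\Theta$-g-organized premouse, work on a branch continues only through levels
in which $\Theta$ exists. So $\R|\alpha$ is passive, and Theorem \ref{thmsigma1} applies, after passing
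to a countable hull.
\end{proof}

The rest of the pattern is classical. The Second Periodicity Theorem propagates these scales through
the projective-like hierarchies. The theorems of Kechris--Solovay and Martin, recorded in
\cite[5.14, 5.15]{ST}, show that no new scales appear inside a gap or at the end of a strong gap.
Corollary \ref{Lp} holds for every self-scaled $\Upsilon$, including $\emptyset$. So the capturing and
Wadge compatibility assumptions made in the last subsection of \cite{ST} are not needed.

\subsection{Models which omit reals}\label{omit}

Closure is also automatic when determinacy persists a little further. The argument is that of Kechris
\cite{kechris}, which M\"uller \cite{muller} extended to ordinary mice. It is not needed for anything
above.

\begin{lemma}\label{dc}
Let $\R\sats\AD$ be a countable premouse with $(\om,\om_1+1)$-iterable proper segments. If
$\gamma+2\leq l(\R)$, then $\R|\gamma$ is closed.
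\end{lemma}
\begin{proof}
Otherwise let $\Q\ins\R|\gamma$ be least over which a counterexample $D$ to $\DC_\RR$ is definable. By
Lemma \ref{project}, $D$ is definable from a real $a$ computing $a_0$. Use the frame of $\Q$ and $a$ from
the proof of Theorem \ref{thmsigma1}. Its relations on reals are enumerated in $\R$, where $\AD$ gives
countable choice. Now allow as norms all total preorders in $H$ with no infinite descending sequence in
$\R$.

The proof of \ref{extend}(a) uses only countable choice. For \ref{extend}(b), put $y'\preceq_iy$ iff II
wins the game in which I plays $z$, II plays $z'$, and II wins iff $(y',z')\leq_i(y,z)$. This is a norm,
by determinacy and composition of strategies. Choose strategies witnessing $y_{m+1}\preceq_{i(m)}y_m$,
with $i(m)\to\infty$. Applying them successively to an initial witness gives the required $z_m$.

So Lemma \ref{limit} still holds. By Theorem \ref{cond} and minimality, $\bar\Q=\Q$ in every limit model.
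Hence $D$ is closed under limits of convergent sequences.

Let $\leq_i$ be as in \ref{extend}(b), for the relation $D$. Fix $x$ and $j$. For a Turing degree $d$ and
large $i$, take $z\leq_Td$ minimizing $(x,z)$ in $\leq_i$. This is possible as there are only countably
many candidates. The digit $z(j)$ depends only on $x$ and $d$, since it is one of the norms. Let $F(x)(j)$
be its value on a cone. Choose increasing degrees $d_m$ in the first $m$ of these cones, and
$\leq_m$-minimizers $z_m\leq_Td_m$. Then $\seq{(x,z_m)}$ is eventually nonincreasing in each $\leq_i$, so
it converges, with limit $(x,F(x))$. Thus $F\in\R$ uniformizes $D$. Iterating $F$ contradicts the choice of
$D$.
\end{proof}

At a given $\gamma$, the proof of Theorem \ref{thmsigma1} uses only that $\M|(\gamma+1)$ is closed. So by
Lemma \ref{dc}, closure can be dropped from Theorem \ref{main}(1) when $l(\M)$ is a limit. This is the case
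of \cite[5.1]{ST} whose proof is written out there. Likewise we get \cite[5.17]{ST} as stated whenever the
ambient model continues for at least two levels past the gap.

The remaining instances of \cite[5.1, 5.9, 5.17, 5.22]{ST} concern the top of a model which omits some
reals, and we prove these only under closure. Propagating infinitely many norms requires a sequence of
strategies in the model, so the closed game method appears to need such a hypothesis as well. The footnote
to \cite[5.26]{ST} makes a similar point about \cite{weak}.

\begin{thebibliography}{99}
\bibitem{jensen} R.~B. Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4
(1972), 229--308.
\bibitem{kechris} A.~S. Kechris, The axiom of determinacy implies dependent choices in $L(\RR)$,
\emph{J. Symbolic Logic} 49 (1984), 161--173.
\bibitem{FSIT} W.~J. Mitchell and J.~R. Steel, \emph{Fine Structure and Iteration Trees}, Lecture Notes in
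Logic 3, Springer, 1994.
\bibitem{DST} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical
Society, 2009.
\bibitem{coind} Y.~N. Moschovakis, Scales on coinductive sets, in \emph{Games, Scales, and Suslin Cardinals:
The Cabal Seminar, Volume I}, Cambridge University Press, 2008.
\bibitem{muller} S. M\"uller, The Axiom of Determinacy implies Dependent Choices in mice, arXiv:1907.02755.
\bibitem{hod} G. Sargsyan, \emph{Hod Mice and the Mouse Set Conjecture}, Mem. Amer. Math. Soc. 236, 2015.
\bibitem{inherit} F. Schlutzenberg, A premouse inheriting strong cardinals from $V$, \emph{Ann. Pure Appl.
Logic} 171 (2020); arXiv:1506.04116.
\bibitem{stacks} F. Schlutzenberg, Iterability for (transfinite) stacks, \emph{J. Math. Logic} 21 (2021);
arXiv:1811.03880.
\bibitem{mousescales} F. Schlutzenberg, Mouse scales, arXiv:2310.19764.
\bibitem{ST} F. Schlutzenberg and N. Trang, Scales in hybrid mice over $\RR$, arXiv:1210.7258.
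\bibitem{LR} J.~R. Steel, Scales in $L(\RR)$, in \emph{Games, Scales, and Suslin Cardinals: The Cabal
Seminar, Volume I}, Cambridge University Press, 2008.
\bibitem{KR} J.~R. Steel, Scales in $K(\RR)$, in the same volume.
\bibitem{weak} J.~R. Steel, Scales in $K(\RR)$ at the end of a weak gap, \emph{J. Symbolic Logic} 73 (2008),
369--390.
\bibitem{outline} J.~R. Steel, An outline of inner model theory, in \emph{Handbook of Set Theory}, Springer,
2010.
\bibitem{zeman} M. Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter, 2002.
\end{thebibliography}

\end{document}
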